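\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\Large\bf Strong Approximation of Classical Projection Processes\\ by the Airy Line Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The largest eigenvalues of the minors of a GUE matrix converge in law to the Airy line ensemble $\cA$ when the rank varies over a window of width $N^{2/3}$. We show that a single copy of $\cA$ approximates all ranks at once. There is a coupling in which, almost surely, the scaled $i$th largest eigenvalue of the $n$th minor differs from $\cA_i(\frac32n^{1/3})$ by $O(n^{-1/3}\log n)$, and no coupling achieves a smaller order. The same holds for the Laguerre projection process, uniformly in its parameters. The main step is a comparison of the two determinantal processes in total variation, on a mesh of times which extends over all large ranks.
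\end{abstract}

\section{Introduction}
The eigenvalues of the successive minors of a GUE matrix form one of the basic interlacing particle systems. Baryshnikov \cite{Ba} met them in queueing theory, and Johansson and Nordenstam \cite{JN} computed their correlations. Forrester and Nagao \cite{FN} placed this process in a family, the classical projection processes, and found determinantal correlations for the whole family. For the Gaussian and Laguerre weights they showed that at the soft edge, for ranks within $O(N^{2/3})$ of $N$, the kernel tends to the extended Airy kernel \cite[Prop.~5]{FN}; see also \cite{BP}.

The limit is now known as the Airy line ensemble \cite{PS,CH}, and the limit theorem has been widely extended. It holds uniformly on compact sets for last passage models \cite{DNV}, and there are versions for Wigner matrices \cite{So,BCa}, for all $\beta>0$ \cite{GXZ}, and for general top rows \cite{HXX}. These results give convergence in law on bounded intervals of Airy time. For Dyson Brownian motion, Landon \cite{La} has quantitative estimates on growing intervals. A second line of work, begun by Paquette and Zeitouni \cite{PZ}, follows the largest eigenvalue through all ranks and determines its almost sure extremes \cite{BBBK,BCb,BX,Ya}. Those extremes have had to be found separately from the extremes of the Airy process \cite{BB}, since the ranks up to $N$ occupy $N^{1/3}$ units of Airy time.

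For sums of independent variables, both kinds of statement follow from the strong approximation of Koml\'os, Major and Tusn\'ady \cite{KMT}. Our purpose is to prove its analogue, with the optimal error, for the Gaussian and Laguerre projection processes. The difficulty is that near Airy time $t$ the kernel differs from its limit by terms of order $1/t$, which is not integrable, so errors from successive time intervals cannot simply be added. We isolate two such terms. One is local in time, and can be cancelled by a reweighting whose cost is quadratic in its size. The other has long range, and we control it through the invariance of determinantal correlations under conjugation of the kernel.

The result is stated in Section 2, and the kernel is expanded in Section 3. In Section 4 the two processes are compared in total variation on a mesh of times. The coupling between mesh times is constructed in Section 5, where its optimality is also proved. The Appendix contains the required estimates for Laguerre polynomials.

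\section{The projection process at the soft edge}
\subsection{Joint PDF and scaling}
For $n=1,\dots,N$, level $n$ consists of points $\lambda_1^{(n)}>\dots>\lambda_n^{(n)}$. The projection process with weight $w$ has joint PDF proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^Nw(\lambda_l^{(N)})\prod_{j<k}(\lambda_j^{(N)}-\lambda_k^{(N)})
\prod_{n=1}^{N-1}\chi\big(\lambda_1^{(n+1)}>\lambda_1^{(n)}>\lambda_2^{(n+1)}>\dots>\lambda_n^{(n)}>\lambda_{n+1}^{(n+1)}\big).
\end{equation}
The Gaussian weight $e^{-y^2}$ gives the GUE minors, and there we allow $N=\infty$. The Laguerre weight is $y^ae^{-y}\chi(y>0)$ with $a>-1$, and we put $M=N+a$. Define
$$
\begin{array}{llll}
\mu=\sqrt{2n},&\ep=n^{-1/3},&\sigma=2^{-1/2}n^{-1/6}&\text{(Gaussian)},\\[2pt]
\mu=(\sqrt n+\sqrt M)^2,&\ep=(n^{-1/2}+M^{-1/2})^{2/3},&\sigma=\sqrt{\mu\ep}&\text{(Laguerre)},
\end{array}
$$
and introduce the scaled eigenvalues and the scaled time
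$$
X_i(n)=\frac{\lambda_i^{(n)}-\mu(n)}{\sigma(n)},\qquad t_n=\int_0^n\frac{du}{2u\,\ep(u)} .
$$
In the Gaussian case $t_n=\frac32n^{1/3}$. In both cases $t_n\asymp n^{1/3}\asymp1/\ep$ and
\begin{equation}\label{mu}
\Big(\frac1\sigma\frac{d\mu}{dn}\Big)^2=2\frac{dt_n}{dn},\qquad
\frac1\sigma\frac{d^2\mu}{dn^2}=-2\Big(\frac{dt_n}{dn}\Big)^2 .
\end{equation}

\subsection{The Airy line ensemble}
This is the stationary family of continuous functions $\cA_1>\cA_2>\cdots$ whose values form a determinantal process with kernel
$$
A(s,x;t,y)=\int^*e^{-\lambda(s-t)}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda .
$$
Here $\int^*$ means $\int_0^\infty$ if $s\ge t$ and $-\int_{-\infty}^0$ if $s<t$. We use two known facts. The first is the Gibbs property \cite{CH}: given everything else, the top $m$ functions $\cA_i(t)-t^2$ on an interval are independent Brownian bridges of variance 2, conditioned to avoid each other and the next line. The second is that for $0<h\le1$ and $u>0$,
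\begin{equation}\label{DV}
\Pr\big(|\cA_i(t+h)-\cA_i(t)|>u\sqrt h\big)\le e^{Ci-cu^2},
\end{equation}
and that the same bound holds for the probability that the oscillation of $\cA_i$ on $[t,t+h]$ exceeds $u\sqrt{h\log(2/h)}$ \cite[Section 6 and Thm.~1.5]{DV}.

\subsection{The strong approximation}
\begin{thm}\label{main}
There are absolute constants $c,C>0$ for which the following holds, for the Gaussian weight with $N\le\infty$ and for the Laguerre weight with any $N$ and $a>-1$.

(i) The process \eqref{pdf} and the Airy line ensemble can be defined on one probability space so that for every $n_0\ge2$, with probability at least $1-Cn_0^{-c}$,
$$
|X_i(n)-\cA_i(t_n)|\le C\,\frac{\log n}{n^{1/3}}\qquad\text{for all }n_0\le n\le N,\ \ i\le\log n .
$$

(ii) In every coupling and for every $n_0\ge2$, with probability at least $1-Cn_0^{-c}$,
$$
\max_{n-n^{2/3}\le m\le n}|X_i(m)-\cA_i(t_m)|\ge c\,\frac{\log n}{n^{1/3}}\qquad\text{for all }n_0\le n\le N,\ \ i\le\log n .
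$$
\end{thm}

\begin{cor}\label{gue}
An infinite GUE matrix and the Airy line ensemble can be coupled so that almost surely, for every $i$,
$$
\limsup_{n\to\infty}\frac{n^{1/3}}{\log n}\Big|\sqrt2\,n^{1/6}\big(\lambda_i^{(n)}-\sqrt{2n}\big)-\cA_i\big(\tfrac32n^{1/3}\big)\Big|\le C .
$$
In every coupling this upper limit is almost surely at least $c$.
\end{cor}

It suffices to prove the theorem for the Laguerre weight. Indeed, with $\lambda=M+\sqrt{2M}\,y$, the Gaussian process and its scaling are the limit $M\to\infty$ at fixed $N$, and we may then let $N\to\infty$. The couplings in (i) are tight and the events there are closed, so (i) passes to both limits. We shall deduce (ii) from a closed event involving $X$ alone, which passes to the limits too. From now on the weight is Laguerre and $N$ is finite.

All constants are independent of $N$ and $a$. We fix a small $\rho>0$, put $\gamma=\rho/4$, and then fix $\kappa>0$ small in terms of $\rho$. A constant in an exponent, as in $t^{C\rho}$ or $t^{C\kappa}$, depends on neither $\rho$ nor $\kappa$. All times are taken larger than a suitable constant. We write $\la s\ra=1+|s|$, and $O(t^{-\infty})$ for a quantity smaller than every power of $t$.

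\section{Expansion of the correlation kernel}
For $\ell\in\mathbb Z+\frac12$ with $\ell<n$, put $j=n-\ell-\frac12$, $\alpha=M-n$, and
$$
\eta_{n,\ell}(x)=(-1)^j\Big(\frac{\sigma\,j!}{\Gamma(j+\alpha+1)}\Big)^{1/2}y^{\alpha/2}e^{-y/2}L_j^{(\alpha)}(y),\qquad y=\mu+\sigma x .
$$
By \cite[Prop.~2 and Section 4.2]{FN}, the points $(t_n,X_i(n))$ form a determinantal process. After a conjugation, its kernel at $s=t_m$, $t=t_n$ is
\begin{equation}\label{K}
K(s,x;t,y)={\sum_\ell}^*\,\Pi_\ell\,\eta_{m,\ell}(x)\eta_{n,\ell}(y),\qquad
\Pi_\ell^2=\frac{\Gamma(m-\ell+\frac12)\Gamma(n+\frac12)}{\Gamma(n-\ell+\frac12)\Gamma(m+\frac12)} .
\end{equation}
Here $\Pi_\ell>0$, and $\sum^*$ is the sum over $0<\ell<n$ if $m\ge n$, and minus the sum over $\ell<0$ if $m<n$. The following estimates are proved in the Appendix.

\begin{lemma}\label{lag}
Let $t=t_n$. For $|x|\le2\log t$, the following hold together with two derivatives in $x$.

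(a) $\eta_{n,\ell}=O((n+|\ell|)^C)$.

(b) $\eta_{n,\ell}=\sqrt\ep\,\big(\Ai(x+\ell\ep)+O(t^{-2+C\rho})\big)$ if $|\ell|\le t^{1+2\rho}$.

(c) $\eta_{n,\ell}=O(t^{-\infty})$ if $\ell>t^{1+2\rho}$.

\noindent Moreover $\Pr(X_1(n)>\log t)=O(t^{-\infty})$.
\end{lemma}

Regard $\ep$ and $\varphi=\sqrt n$ as functions of $t=t_n$, so that $\varphi'/\varphi=\ep$, and put
$$
\beta=-\frac{\ep'}{2\ep},\qquad D(s,t)=\frac{\sqrt{\varphi'(s)\varphi'(t)}}{\varphi(s)-\varphi(t)}-\frac1{s-t}.
$$
We have $\varphi(t)=M^{1/2}\Phi(M^{-1/3}t)$, where $\Phi$ is the inverse of $\Phi\mapsto\int_0^\Phi u^{-1/3}(1+u)^{-2/3}du$. The function $\Phi(z)$ is analytic on $(0,\infty)$, and near $0$ it is an analytic function of $z^{3/2}$ with a simple zero. Let
$$
\Sigma_k=\{z:\ |\arg z|\le k\vartheta,\ 0<|z|\le kt_N\}.
$$
For a small absolute constant $\vartheta$, it follows that $\varphi$ is holomorphic on $\Sigma_4$, with $|\varphi'(z)|\asymp|z|^{1/2}$ and $|\arg\varphi'|\le\pi/4$. Hence $|\varphi(s)-\varphi(t)|\asymp|s-t|(|s|+|t|)^{1/2}$ there. So $D$ is holomorphic and antisymmetric, and with the maximum principle near the diagonal we get
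\begin{equation}\label{Db}
|D(s,t)|\le\frac C{|s|+|t|}\qquad(s,t\in\Sigma_3).
\end{equation}
By Cauchy's estimates, $D=O(|s-t|/t^2)$ for real $s\asymp t$, while $\beta=O(t^{-1})$ and $\beta'=O(t^{-2})$.

Write $t_+=\max(s,t)$ and $t_-=\min(s,t)$. For a kernel $F$, let $\|F(s,t)\|$ be the supremum of $|\partial_x^i\partial_y^jF|$ over $i,j\le2$, $|x|\le2\log s$ and $|y|\le2\log t$. Error terms for kernels refer to this norm. Each derivative of $\Ai$ grows at most polynomially, so
\begin{equation}\label{Ab}
\|A(s,t)\|\le C(\log t_+)^C\,\frac{1+|s-t|^{-C}\chi(s<t)}{\la s-t\ra},
\end{equation}
and likewise for any fixed derivative of $A$ in $x,y$. For a differential operator $P$ with transpose $P^T$, and a function $b$ of time, we write $[bP,A]=(b(s)P_x-b(t)P_y^T)A$. We shall need
$$
H=-\partial^2+x,\qquad Q=xH-\partial=x^2-\partial x\partial .
$$

\begin{prop}\label{exp}
If $s=t$ or $|s-t|\ge ct_+^{-\rho}$, then
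$$
K=A+[\beta Q,A]+D(s,t)\Ai(x)\Ai(y)+O\Big(t_+^{C\rho}\big(t_+^{-5/4}+(st)^{-1}\big)\Big).
$$
\end{prop}

\begin{proof}
Let $\theta=\log(\varphi(s)/\varphi(t))$, so that $|\theta|\asymp\log(t_+/t_-)$ and $\ell\theta\ge0$ in \eqref{K}. The factor $\Pi_\ell$ is the product of $(1-\ell/(i-\frac12))^{\pm1/2}$ over $i$ between the two levels. It decreases in $|\ell|$, and is at most $(1+|\ell|/n)^{-(n-m)/2}$ when $m<n$. For $|\ell|\le2t_-^{1+2\rho}$,
$$
\log\Pi_\ell=-\ell\theta+O\big(\ell^2t_-^{-3}\min(|\theta|,1)\big).
$$
The terms with $|\ell|>t_-^{1+2\rho}$ therefore contribute $O(t_+^{-2})$, by Lemma \ref{lag}(a) if $s\ne t$ and by Lemma \ref{lag}(c) if $s=t$. For $s\ne t$, with the sum extended to all $\ell$ of the appropriate sign,
\begin{equation}\label{geo}
\sqrt{\ep(s)\ep(t)}\ {\sum}^*e^{-\ell\theta}=\frac1{s-t}+D(s,t)=O(|s-t|^{-1}).
\end{equation}
Lemma \ref{lag}(b) now gives
\begin{equation}\label{sum}
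K=\sqrt{\ep(s)\ep(t)}\ {\sum}^*e^{-\ell\theta}\Ai(x+\ell\ep(s))\Ai(y+\ell\ep(t))+O\Big(\frac{t_+^{C\rho}}{t_-^2\la s-t\ra}+t_+^{-2}\Big),
\end{equation}
and $t_-^2\la s-t\ra\ge st$. In the rest of the proof we omit factors $t_+^{C\rho}$ from errors.

Suppose $|s-t|\ge t_+^{3/4}$. Replacing the Airy factors in \eqref{sum} by $\Ai(x)\Ai(y)$ costs $O(|s-t|^{-2}+(t_-|s-t|)^{-1})$. Both $A-\Ai(x)\Ai(y)/(s-t)$ and $[\beta Q,A]$ obey this bound too. It is $O(t_+^{-3/2}+(st)^{-1})$, so the claim follows from \eqref{geo}.

Suppose instead that $\tau=s-t$ has $|\tau|<t_+^{3/4}$. Put $\bar\ep=\theta/\tau$, or $\bar\ep=\ep(t)$ if $\tau=0$. Up to $O(\tau^2/t^2)$ we have $\ep(s)/\bar\ep=1-\beta(t)\tau$ and $\ep(t)/\bar\ep=1+\beta(t)\tau$. The sum \eqref{sum} is a midpoint sum in $\lambda=\ell\bar\ep$. With $f=\Ai(x+\lambda)$ and $g=\Ai(y+\lambda)$, it equals
$$
A+\beta(t)\,\tau\int^*\lambda e^{-\lambda\tau}(fg'-f'g)\,d\lambda+O(\la\tau\ra t^{-2}).
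$$
Since $Qf=-\lambda xf-f'$, and similarly for $g$,
$$
\partial_\lambda\big(\lambda(fg'-f'g)\big)=fg'-f'g+\lambda(y-x)fg=(Q_x-Q_y)fg .
$$
An integration by parts identifies the middle term as $\beta(t)[Q,A]$. Both $D$ and $[\beta Q,A]-\beta(t)[Q,A]$ are $O(\la\tau\ra t^{-2})=O(t^{-5/4})$.
\end{proof}

\section{Comparison on a mesh}
Choose levels $n_1<n_2<\cdots$, ending at $N$, whose times $\tau_j=t_{n_j}$ satisfy $\tau_1\le C$ and $\tau_{j+1}-\tau_j\asymp\tau_j^{-\kappa}$. Let $I_t=[-\log t,\log t]$.

\begin{prop}\label{tv}
Observe the points in $I_{\tau_j}$ at all mesh times $\tau_j\ge T_0$. The laws of this observation for $X$ and for $\cA$ differ by at most $CT_0^{-\kappa}$ in total variation.
\end{prop}

Throughout this section $T_0$ is fixed, and the mesh consists of the times $\tau_j\ge T_0$.

\subsection{Likelihood ratios}
Let $\mathcal X$ be the disjoint union of the intervals $I_t$ over the mesh. For a smooth kernel $L$ and a finite set $\omega\subset\mathcal X$, define
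$$
J_L(\omega)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\mathcal X^m}\det[L(z,z')]_{z,z'\in\omega\cup\{z_1,\dots,z_m\}}\,dz .
$$
If $L$ is a correlation kernel, this is the probability density of the observed configuration. It is the Fredholm determinant of
$$
\mathsf M_L=\begin{pmatrix}L&-L\\L&1-L\end{pmatrix}\quad\text{on }\ \mathbb C^\omega\oplus L^2(\mathcal X).
$$
Adding $u\otimes v$ to $L$ changes $\mathsf M_L$ by rank one. So when $J_A(\omega)\ne0$ there is a bilinear form $G=G_\omega$, given by $\mathsf M_A^{-1}$, with $J_{A+u\otimes v}/J_A=1+G(v,u)$.

More generally, let $\Delta=\iint k(\alpha,\alpha')\,u_\alpha\otimes v_{\alpha'}\,d\alpha\,d\alpha'$, where $|k|\le C$ and the supremum norms of $u_\alpha$ and $v_{\alpha'}$ are integrable. Put $\cN=\iint|G(v_{\alpha'},u_\alpha)|\,d\alpha\,d\alpha'$. The $m$th power of $\mathsf M_A^{-1}(\mathsf M_{A+\Delta}-\mathsf M_A)$ has trace at most $(C\cN)^m$ in modulus. If $\cN$ is small enough, the series for the logarithm of the determinant and for the inverse give
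\begin{align}
J_{A+\Delta}/J_A&=1+O(\cN),\label{p1}\\
J_{A+\Delta+u\otimes v}/J_{A+\Delta}&=1+G(v,u)+O\Big(\int|G(v,u_\alpha)|\,d\alpha\int|G(v_{\alpha'},u)|\,d\alpha'\Big).\label{p2}
\end{align}
Expectations of $G$ are taken with $\omega$ distributed according to $J_A$.

\begin{prop}\label{green}
If $u$ is supported at the mesh time $s$ and $v$ at the mesh time $t$, then
$$
\E|G(v,u)|\le C\,\frac{\log s\,\log t}{\la s-t\ra}\,\|u\|_2\|v\|_2 .
$$
\end{prop}

\begin{proof}
We bound $\int|J_{A+u\otimes v}-J_A|$, approximating $\cA$ by diffusions above a wall as in \cite{FS}. On $(-\Lambda,\infty)$, with a Dirichlet condition, $H$ has eigenvalues $E_p=-a_p-\Lambda$ and normalized eigenfunctions $\psi_p=\Ai(x-E_p)/|\Ai'(a_p)|$, where the $a_p$ are the zeros of $\Ai$. Choose $\Lambda$ so that no $E_p$ vanishes. Define $A_\Lambda$ in the same way as $A$, with $\lambda=-E$ and with $dE$ replaced by $\sum_p\Ai'(a_p)^{-2}\delta_{E_p}$. The weight $\Ai'(a_p)^{-2}$ is asymptotic to the spacing $\pi|a_p|^{-1/2}$, so $A_\Lambda\to A$ uniformly on $\mathcal X^2$ as $\Lambda\to\infty$. By Fatou's lemma it suffices to prove the bound for $A_\Lambda$, in this limit.

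Realize the fermionic Fock space as functions of decreasing sequences, with annihilation and creation operators $\mathsf c(u)$, $\mathsf c^*(u)$. Let $\Omega\ge0$ be the Slater determinant of the $\psi_p$ with $E_p<0$. Let $U_\tau$ be the second quantization of $e^{-\tau H}$, normalized so that $U_\tau\Omega=\Omega$. It is a self-adjoint contraction, and its kernel is nonnegative by the Karlin--McGregor formula. The time ordered two-point function of $\mathsf c^*$ and $\mathsf c$ in the state $\Omega$ is $A_\Lambda$. Wick's theorem therefore gives, for functions $F_r=\prod_{x\in\omega\cap I_r}(1+f_r(x))$,
\begin{equation}\label{wick}
\int\prod_rF_r\ J_{A_\Lambda}=\la\Omega,\ \cdots F_{\tau_{j+1}}U_{\tau_{j+1}-\tau_j}F_{\tau_j}\cdots\Omega\ra .
\end{equation}
The difference $\det[A_\Lambda+u\otimes v]-\det[A_\Lambda]$ is the sum of all Wick expressions in which one creation operator is replaced by $u$ and one annihilation operator by $v$. These replacements are effected by commutators with $\mathsf c(u)$ and $\mathsf c^*(v)$. Hence, up to sign, $\int\prod F_r\,(J_{A_\Lambda+u\otimes v}-J_{A_\Lambda})$ is obtained from \eqref{wick} by substituting $[\mathsf c(u),F_s]$ for $F_s$ and $[\mathsf c^*(v),F_t]$ for $F_t$. If $s=t$ we substitute $\{\mathsf c(u),[\mathsf c^*(v),F_s]\}$ instead.

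Such test functions determine a measure. Expanding the commutators thus writes $J_{A_\Lambda+u\otimes v}-J_{A_\Lambda}$ as a sum of four signed measures. Their total variations are bounded by taking absolute values of all kernels and setting every $F_r=1$. This replaces $\mathsf c(u)$ by
$$
(\mathsf b(u)\Psi)(Y)=\int|u(x)|\,\Psi(Y\cup\{x\})\,dx,
$$
and $\mathsf c^*$ by the adjoint $\mathsf b^*$. Each of the four is then at most $\la\mathsf b^\sharp(u)\Omega,U_{|s-t|}\mathsf b^\sharp(v)\Omega\ra$, where $\mathsf b^\sharp$ is $\mathsf b$ or $\mathsf b^*$. By the Cauchy--Schwarz inequality it remains to show that, as $\Lambda\to\infty$,
\begin{equation}\label{decay}
\la\mathsf b^\sharp(v)\Omega,U_\tau\mathsf b^\sharp(v)\Omega\ra\le CR^2\|v\|_2^2/\la\tau\ra,\qquad R=\log t .
\end{equation}

Let $\mathsf N$ count the particles above $-R$. Then $\|\mathsf b^\sharp(v)\Psi\|\le\|v\|_2\|(\mathsf N+1)^{1/2}\Psi\|$, and $\la\Omega,\mathsf N\Omega\ra\le CR^{3/2}$ for large $\Lambda$. This proves \eqref{decay} for $\tau\le1$.

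For $\tau>1$ consider $\mathsf b^*=\mathsf b^*(v)$. A basis state with one more particle than $\Omega$ has some mode with $E_p>0$ occupied. So on that sector
$$
U_\tau\le\sum_{E_p>0}e^{-\tau E_p}\,\mathsf c^*(\psi_p)\mathsf c(\psi_p).
$$
Let $\psi_p^+$ be the restriction of $\psi_p$ to $x\ge-R$. The sign in $\mathsf c(x)$ is the parity of the number of particles above $x$, so $\mathsf b^*$ anticommutes with $\mathsf c(\psi_p-\psi_p^+)$. Also $\mathsf c(\psi_p)\Omega=0$. Thus $\mathsf c(\psi_p)\mathsf b^*\Omega=\{\mathsf c(\psi_p^+),\mathsf b^*\}\Omega$, which has norm at most $CR^{3/4}\|v\|_2\|\psi_p^+\|_2$. Finally
$$
\sum_pe^{-\tau|E_p|}\|\psi_p^+\|_2^2\ \longrightarrow\ \int_{\mathbb R}e^{-\tau|E|}\int_{-R}^\infty\Ai(x-E)^2\,dx\,dE\le\frac{C\sqrt R}\tau ,
$$
which gives \eqref{decay}. For $\mathsf b$ the argument is the same, with the vacant modes $E_p<0$.
\end{proof}

\subsection{Removal of local terms}
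Let $T\ge T_0$ and write $\bar t=t+T$. A unit interval near $r$ contains $O(\bar r^\kappa)$ mesh times. Hence, for sums over the mesh and $\frac14\le p\le1$,
\begin{equation}\label{conv}
\sum_r\frac{(\log\bar r)^C\,\bar r^{-p}}{\la r-t\ra}\le C\bar t^{\,-p+2\kappa},\qquad\qquad\frac1{\la r-t\ra}\le\Big(\frac{\bar r}{\bar t}\Big)^p .
\end{equation}
Put $W(t)=\bar t^{\,-1/2-\gamma}$, except that $W(t)=\bar t^{\,-1/4}$ at the last mesh time $t=t_N$. Call a kernel $S$ on $\mathcal X$ \emph{small} if $\|S(s,t)\|\le CW(s)W(t)$, with the supremum taken over $I_s\times I_t$. The error in Proposition \ref{exp} is small for $T=T_0$.

On each side of every mesh time $r\ne t_N$ we place three auxiliary times, whose distances from $r$ and from each other are of order $\bar r^{-\rho}$. For the process $X$ these are chosen among the $t_n$. Sums over the extended mesh also satisfy \eqref{conv}.

\begin{prop}\label{tilt}
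Let $L$ be a smooth, possibly complex, correlation kernel of a point process on the extended mesh, with $\|(L-A)(s,t)\|\le C(\bar s+\bar t)^{-1+C\rho}$. Let $P$ be $\partial$ or $Q$, and let $|b(r)|\le C\bar r^{-1+C\kappa}$. Then there is a kernel $\tilde L$ on $\mathcal X$ such that
$$
\tilde L-L+[bP,A]\ \text{ is small},\qquad\int|J_{\tilde L}-J_L|\le CT^{-1/3}.
$$
\end{prop}

\begin{proof}
Write $\ad f=[H,f]$. Direct calculation gives $\partial=-\frac12\ad\,x$ and $Q=\frac54x^2-\frac1{24}\ad^2x^3$. So $P=\sum_{m\le2}\ad^mf_m$ for polynomials $f_m$. For each mesh time $r$, multiply the $f_m$ by a smooth cutoff which equals 1 near $I_r$ and vanishes at distance 1 from it. This does not change $P$ on $I_r$.

For mesh times $s,t$ and $0<|z-r|\le C\bar r^{-\rho}$, consider the composition $F_m(z)=A(s,z)f_mA(z,t)$. We have $\partial_zA(z,t)=HA(z,t)$ and $\partial_zA(s,z)=-A(s,z)H$, so
\begin{equation}\label{Fk}
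F_m^{(k)}(z)=(-1)^kA(s,z)(\ad^kf_m)A(z,t)=O\Big(\frac{(\bar s\bar r\bar t)^{C\kappa}}{\la s-r\ra\la r-t\ra}\Big)\qquad(k\le3).
\end{equation}
The bound follows from \eqref{Ab} unless $s=r<z$ or $z<r=t$. In these cases exactly one factor is singular. That factor is a smooth kernel of size $(\log r)^C$, minus $e^{-|z-r|H}$. The kernel of $e^{-\tau H}$ is the heat kernel times $e^{-\tau(x+y)/2+\tau^3/12}$. So it acts with a uniform bound on smooth functions with the given support, and tends to the identity as $\tau\to0$. This proves \eqref{Fk} in all cases, and shows that
$$
A(s,r^+)=A(s,r)-\delta_{sr},\qquad A(r^-,t)=A(r,t)-\delta_{rt},
$$
while the other two one-sided limits have no jump. Consequently, on $\mathcal X^2$,
\begin{equation}\label{jump}
[bP,A]=\sum_rb(r)\sum_m(-1)^m\big(F_m^{(m)}(r^-)-F_m^{(m)}(r^+)\big).
\end{equation}

Drop the term $r=t_N$, which is small by the choice of $W(t_N)$. In the other terms, replace each one-sided derivative by a divided difference at the auxiliary times on that side. By \eqref{Fk} and \eqref{conv}, the total error is of order
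$$
\sum_r\frac{\bar r^{-1-\rho}(\bar s\bar r\bar t)^{C\kappa}}{\la s-r\ra\la r-t\ra}\le C(\bar s\bar t)^{-1/2-\rho/2+C\kappa},
$$
which is small. The right side of \eqref{jump} has become $AgA$, for a function $g(r,x)$ supported at the auxiliary times, with $|g|\le C\bar r^{-1+C\rho}$.

Define $\tilde L=\sum_{k\ge0}(-Lg)^kL$. We have $\|L(r,t)\|\le C(\bar r\bar t)^{C\rho}/\la r-t\ra\le C\bar r^{0.7}\bar t^{\,-0.55}$. By \eqref{conv}, the operator $Lg$ maps functions bounded by $\bar r^{0.7}$ to functions bounded by 1, and functions bounded by 1 to functions bounded by $\frac12\bar r^{-0.6}$. So the terms $k\ge2$ sum to $O((\bar s\bar t)^{-0.55})$. Since $\|(L-A)(s,r)\|\le C\max(\bar s,\bar r)^{-0.6}$, the same estimates apply to $LgL-AgA=(L-A)gL+Ag(L-A)$. This proves the first assertion.

Let $\Xi=\prod(1+g)$, the product being over the points of the process. For $f$ supported on $\mathcal X$ we have $\det(1+(f+g)L)=\det(1+gL)\det(1+f\tilde L)$. Hence $J_{\tilde L}=J_L\,\E[\Xi\,|\,\omega]/\E\Xi$, with expectations now under $L$. Moreover
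$$
\E\Xi=\det(1+gL),\qquad\E|\Xi|^2=\det\big(1+(g+\bar g+|g|^2)L\big).
$$
The squared Hilbert--Schmidt norm of $|g|^{1/2}L|g|^{1/2}$ is $O(T^{-1+C\rho})$, and so is ${\rm Tr}\,|g|^2L$. The diagonal of $L$ is real, so the terms linear in $g$ cancel in $\log(\E|\Xi|^2/|\E\Xi|^2)$. Therefore $\E|\Xi/\E\Xi-1|^2=O(T^{-1+C\rho})$, which gives the second assertion.
\end{proof}

\subsection{The long range term}
We first express small kernels in a form suited to \eqref{p1}. On $I_t=[-R,R]$ let
$$
e_{t,p}(x)=R^3(1+p)^{-2}\cos\big(\pi p(x+R)/2R\big),\qquad p\ge0 .
$$
Two integrations by parts show that $\Ai$ has bounded coefficients in this basis. In the same way, a small kernel has bounded coefficients in the basis $W(s)e_{s,p}\otimes W(t)e_{t,q}$. By Proposition \ref{green},
\begin{equation}\label{Gst}
\mathcal G(s,t):=\sum_{p,q}\big(|G(e_{s,p},e_{t,q})|+|G(e_{t,q},e_{s,p})|\big)\quad\text{has}\quad\E\,\mathcal G(s,t)\le C\frac{(\log s\log t)^5}{\la s-t\ra}.
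\end{equation}
Put $\cN_T=\sum_{s,t}\mathcal G(s,t)W(s)(W(t)+\bar t^{\,-1/2})$. Then $\E\,\cN_T\le CT^{-\gamma+C\kappa}$ by \eqref{conv}. So the event
$$
\mathcal E=\{\cN_T\le T^{-\gamma/2}\text{ for all }T=2^iT_0,\ i\ge0\}
$$
has probability at least $1-CT_0^{-\gamma/4}$.

Let $\mathcal C_k$ be the boundary of $\Sigma_k$, with the measure $|dz|/|z|$. For $z\in\mathcal C_2$, $z'\in\mathcal C_3$ and mesh times $s$, we have $|z-z'|\asymp|z|+|z'|$, $|s-z|\asymp s+|z|$ and $|s-z'|\asymp s+|z'|$. Define
$$
u_z(s,x)=\frac{|z|^{1/2}}{s-z}\,\Ai(x).
$$
By \eqref{Db} and Cauchy's formula,
\begin{equation}\label{cauchy}
D\,\Ai\otimes\Ai=\int_{\mathcal C_2}\int_{\mathcal C_3}k(z,z')\,u_z\otimes u_{z'}\,\frac{|dz|\,|dz'|}{|zz'|},\qquad|k|\le C .
\end{equation}
For $|z|\asymp|z'|$, the bound \eqref{Gst} just fails to make $G(u_{z'},u_z)$ small. The next proposition supplies the missing cancellation.

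\begin{prop}\label{long}
$\displaystyle\int_{\mathcal C_2}\int_{\mathcal C_3}\E\big[\,|G(u_{z'},u_z)|\,;\mathcal E\,\big]\frac{|dz|\,|dz'|}{|zz'|}\le CT_0^{-\kappa}.$
\end{prop}

\begin{proof}
Group the pairs $(z,z')$ by the least $T=2^iT_0$ with $|z|,|z'|\le T$. It suffices to show that each group contributes $O(T^{-\kappa})$. By \eqref{Gst} and \eqref{conv},
$$
\E|G(u_{z'},u_z)|\le C|zz'|^{1/2}\sum_{s,t}\frac{(\log s\log t)^5}{s\,\bar t\,\la s-t\ra}\le C|zz'|^{1/2}T^{-1+4\kappa}.
$$
So the pairs with $\min(|z|,|z'|)\le T^{1-10\kappa}$ contribute $O(T^{-\kappa})$.

The remaining pairs have measure $O(\log^2T)$. Fix one of them, and conjugate $A$ by the function $(s-z')/(s-z)$. This gives another correlation kernel of the Airy line ensemble,
$$
L=\big(1+(s-t)d(s,t)\big)A,\qquad d(s,t)=\frac{z'-z}{(s-z)(t-z')}=O\Big(\frac{T^{1+C\kappa}}{\bar s\bar t}\Big).
$$
An integration by parts shows that $(s-t)A=\Ai\otimes\Ai+(\partial_x+\partial_y)A$. Put $b(t)=d(t,t)$. Both $d(s,t)-b(s)$ and $d(s,t)-b(t)$ are $O(T^{C\kappa}|s-t|/\bar s\bar t)$. Hence
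$$
L-A-\nu\,u_z\otimes u_{z'}-[b\partial,A]\ \text{ is small},\qquad\nu=\frac{z'-z}{|zz'|^{1/2}},\quad c\le|\nu|\le CT^{C\kappa}.
$$
Proposition \ref{tilt} now provides $\tilde L=A+S+\nu\,u_z\otimes u_{z'}$, with $S$ small. Since $J_L=J_A$, it satisfies $\E|J_{\tilde L}/J_A-1|\le CT^{-1/3}$.

On the other hand, the coefficients of $u_z$ and $u_{z'}$ in the basis $e_{s,p}$ are $O(T^{C\kappa}\bar s^{\,-1/2})$. So on $\mathcal E$, \eqref{p1} and \eqref{p2} give
$$
J_{\tilde L}/J_A=\big(1+O(T^{-\gamma/2})\big)\big(1+\nu\,G(u_{z'},u_z)+O(T^{-\gamma+C\kappa})\big).
$$
It follows that $\E[|G(u_{z'},u_z)|;\mathcal E]\le CT^{-\gamma/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tv}]
Take $T=T_0$. By Proposition \ref{exp}, we may apply Proposition \ref{tilt} with $L=K$, $P=Q$ and $b=\beta$. This gives
$$
\tilde K=A+S+D\,\Ai\otimes\Ai,\qquad S\text{ small},\qquad\int|J_{\tilde K}-J_K|\le CT_0^{-1/3}.
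$$
Apply \eqref{p1} to $\tilde K-A$, using the functions $W(t)e_{t,p}$ together with the functions $u_z$ of \eqref{cauchy}. Since $\int|z|^{1/2}|s-z|^{-1}|dz|/|z|\le Cs^{-1/2}$, the mixed terms in $\cN$ are $O(\cN_{T_0})$. Thus $\cN$ is at most $C\cN_{T_0}$ plus the integral of $|G(u_{z'},u_z)|$, and $\E[\cN;\mathcal E]\le CT_0^{-\kappa}$ by Proposition \ref{long}. Therefore
$$
\int(J_A-J_K)_+\le\int|J_{\tilde K}-J_K|+\E\min\big(1,|J_{\tilde K}/J_A-1|\big)\le CT_0^{-\kappa}.\qedhere
$$
\end{proof}

\section{Coupling between the mesh times}
\subsection{Regular blocks}
Block $j$ is the interval $[\tau,\tau+h]=[\tau_j,\tau_{j+1}]$. Put $k_j=\lceil4\log\tau\rceil$ and $p=\lceil8/\kappa\rceil$. For either process, let $\xi_j$ be the values of the top $k_j+p$ lines at the times $\tau_{j-1},\tau_j,\tau_{j+1}$. Write $x_i$ and $y_i$ for the values at $\tau_j$ and $\tau_{j+1}$. Call the block \emph{regular} if the following hold.
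\begin{itemize}
\item[(R1)] All values in $\xi_j$ lie in $I_\tau$, and values of one line differ by at most $C_0\sqrt{h\log\tau}$.
\item[(R2)] All gaps $x_i-x_{i+1}$ and $y_i-y_{i+1}$ are at least $g_0=\tau^{-0.37}$.
\item[(R3)] Among any $p$ consecutive gaps $x_i-x_{i+1}$, at least one exceeds $h^{1/3}$.
\end{itemize}

For $\cA$, a block is irregular with probability $O(\tau^{-1.1})$, if $C_0$ is a large constant. Indeed, there is a point above $I_\tau$ with probability $O(\tau^{-\infty})$. The number of points in $I_\tau$ is a sum of independent Bernoulli variables with mean of order $\log^{3/2}\tau$. Together with \eqref{DV}, this deals with (R1). The two-point correlation on $I_\tau$ is $O((x-y)^2\log^C\tau)$, so (R2) fails with probability $O(g_0^3\log^C\tau)$. The $(p+1)$-point correlation is at most $(C\log\tau)^{p+1}$, so (R3) fails with probability $O(\tau^{-2})$.

When no point lies above the windows and they contain enough points, the $\xi_j$ can be read off from the observation in Proposition \ref{tv}. By that proposition and the last assertion of Lemma \ref{lag},
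\begin{equation}\label{xi}
\text{the two laws of }(\xi_j)_{\tau_j\ge T}\text{ differ by }O(T^{-\kappa})\text{ in total variation.}
\end{equation}
In particular, for both processes, all blocks beyond $T$ are regular with probability $1-O(T^{-\kappa})$.

In a regular block, let $m_j$ be the least $m\ge k_j$ with $x_m-x_{m+1}>h^{1/3}$. Cutting at all gaps larger than $h^{1/3}$ divides the top $m_j$ lines into \emph{clusters} of at most $p$ lines.

\subsection{A single cluster}
Let $\ell=n_{j+1}-n_j\asymp h\tau^2$. A \emph{free bridge} for $X$ is the scaled version $S$ of
$$
\lambda^{(n_j+q)}=\lambda^{(n_j)}+(\lambda^{(n_{j+1})}-\lambda^{(n_j)})U_q\qquad(0<q<\ell),
$$
where $U_1<\dots<U_{\ell-1}$ are uniform order statistics on $[0,1]$. A free bridge for $\cA$ is a process $B$ such that $B(t)-t^2$ is a Brownian bridge of variance 2. The \emph{cluster law} is that of independent free bridges from $x_i$ to $y_i$, with $i$ in the cluster, conditioned to interlace (for $X$) or to avoid each other (for $\cA$).

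\begin{prop}\label{cluster}
For a cluster in a regular block, both conditioning events have probability at least $\tau^{-p^2}$. The cluster law for $X$ can be coupled with continuous paths $Y_i$ so that
$$
\Pr\Big(\max_{i,n}|S_i(n)-Y_i(t_n)|>C\tau^{-1}\log\tau\Big)\le\tau^{-3},
$$
and so that the squared Hellinger distance from the law of $Y$ to the cluster law for $\cA$ is $O(\tau^{-1.15})$.
\end{prop}

\begin{proof}
Call a probability negligible if it is $O(\tau^{-10p^2})$. We first couple the free bridges. By the quantile form \cite{CR} of the theorem of \cite{KMT}, there is a standard Brownian bridge $b$ such that, except with negligible probability,
$$
U_q=u+\ell^{-1/2}b(u)+O(\ell^{-1}\log\ell),\qquad u=q/\ell,
$$
and also $\sup|b|\le C\sqrt{\log\tau}$. Across the block, $\sigma$, $dt_n/dn$ and the derivatives of $\mu$ change by factors $1+O(h/\tau)$. By \eqref{mu} and (R1), the ratio $(\lambda^{(n_{j+1})}-\lambda^{(n_j)})/\sigma$ equals $\sqrt{2h\ell}+O(\sqrt{h\log\tau})$. Hence
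\begin{equation}\label{free}
S(n_j+q)=(1-u)x+uy-h^2u(1-u)+\sqrt{2h}\,b(u)+O(\tau^{-1}\log\tau).
\end{equation}
Define $\psi$ by $t_{n_j+u\ell}=\tau+h\psi(u)$, so that $\psi'-1$ and $\psi''$ are $O(h/\tau)$. Write $b(u)=\mathsf w(u)-u\mathsf w(1)$ for a Brownian motion $\mathsf w$, and define a second Brownian motion by $\tilde{\mathsf w}(\psi(u))=\int_0^u\sqrt{\psi'}\,d\mathsf w$. An integration by parts gives $\tilde{\mathsf w}\circ\psi-\mathsf w=O(\tau^{-1}\sup|\mathsf w|)$. Constructing $B$ from $\tilde{\mathsf w}$, we obtain from \eqref{free} that $|S(n)-B(t_n)|\le C\tau^{-1}\log\tau$ throughout the block, except with negligible probability. We couple the lines $i=1,\dots,m$ of the cluster independently in this way.

Put $r=\tau^{-0.8}$ and $\zeta_i=\min(B_i-B_{i+1})$, the minimum being over $[\tau+r,\tau+h-r]$. Let $E_i$ be the event that $S_i$ and $S_{i+1}$ interlace. Except with negligible probability, each $B_i$ oscillates by at most $g_0/4$ on the two end intervals, and by at most $C\tau^{-1}\sqrt{\log\tau}$ between consecutive levels. Then the $B_i$ avoid each other exactly when all $\zeta_i>0$, and
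\begin{equation}\label{sand}
\{\zeta_i>\delta\}\subset E_i\subset\{\zeta_i>-\delta\},\qquad\delta=C\tau^{-1}\log\tau .
\end{equation}
Change each $E_i$ on a negligible event, so that \eqref{sand} holds exactly.

The probability that Brownian bridges avoid each other increases with the gaps between their endpoints. For equal gaps $g$ it is $\prod_{i<k}(1-e^{-(k-i)g^2/2h})$, by the Karlin--McGregor formula. Taking $g=g_0/2<g_0-\delta$ proves the first assertion. Negligible probabilities therefore remain $O(\tau^{-9p^2})$ after conditioning.

The two conditioning events differ with probability of order $\delta$, which is too large to be summed over the blocks. We correct this by a displacement. Let $\phi$ equal 1 on $[\tau+r,\tau+h-r]$, vanish at the ends of the block, and be linear in between. Decompose the Gaussian process $B$ as
$$
B_l=B_l^\perp+\phi\sum_{i=l}^{m-1}z_i ,
$$
where $z\in\mathbb R^{m-1}$ is independent of $B^\perp$. Then $z$ has a centred Gaussian density $\mathsf p$ with covariance of order $r$, and $\zeta_i-z_i$ is a function of $B^\perp$. Let $\mathbb L$ be the product of the law of $B^\perp$ and Lebesgue measure $dz$.

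The law of $B$, restricted to $\bigcap E_i$, is $\mathsf p\prod_iq_i\cdot\mathbb L$, where $q_i=\Pr(E_i\,|\,B,E_1,\dots,E_{i-1})$. By \eqref{sand} we may take
\begin{equation}\label{q}
\chi(\zeta_i>\delta)\le q_i\le\chi(\zeta_i>-\delta).
\end{equation}
On each line in the direction $z_1$, apply the map $\zeta_1\mapsto\int_{-\infty}^{\zeta_1}q_1$. It moves points of the support by at most $\delta$, is almost everywhere invertible there, and carries $q_1\,d\zeta_1$ to $\chi(\zeta_1>0)\,d\zeta_1$. It does not change the other $\zeta_i$, so the images of the other $q_i$ still satisfy \eqref{q}. Repeating this in each direction, we obtain a map $\Psi$ which moves each $z_i$ by at most $\delta$ and carries
$$
\mathsf p\prod_iq_i\cdot\mathbb L\qquad\text{to}\qquad(\mathsf p\circ\Psi^{-1})\prod_i\chi(\zeta_i>0)\cdot\mathbb L .
$$
Outside a set of negligible mass, $|z|\le C\sqrt{r\log\tau}$, and there
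$$
\mathsf p\circ\Psi^{-1}/\mathsf p=1+O\big(\delta\sqrt{\log\tau/r}\big)=1+O(\tau^{-0.59}).
$$
So $Y=\Psi(B)$, under the measure conditioned on $\bigcap E_i$, has both required properties. Undoing the change in the $E_i$ adds only $O(\tau^{-9p^2})$ to the failure probability.
\end{proof}

\subsection{Independence of the clusters}
The next statement is a version of the bridge representation of Dauvergne and Vir\'ag \cite{DV}.

\begin{prop}\label{bridge}
For either process, consider the $\xi_j$ together with the top $m_j$ lines on the regular blocks, for all $\tau_j\ge T$. Their joint law is within $O(T^{-\kappa})$, in total variation, of the law obtained by sampling $(\xi_j)$ and then sampling all clusters independently from their cluster laws.
\end{prop}

\begin{proof}
Condition on all lines at the mesh times, and on the lines below the $m_j$th in each regular block $j$. We use the Gibbs property of $\cA$, and for $X$ the fact that \eqref{pdf} is uniform given level $N$. The blocks become independent. In each block the law is the product of the cluster laws, conditioned so that the clusters are ordered and lie above line $i=m_j+1$.

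By the first assertion of Proposition \ref{cluster}, under a cluster law each line stays within $h^{1/3}/3$ of its starting point with probability $1-O(\tau^{-\infty})$. So the extra conditioning changes the law by $O(\tau^{-\infty})$, provided line $i$ stays below $x_i+h^{1/3}/3$. It remains to show that, for each $i\le k_j+p$, the block is regular and this proviso fails with probability $O(\tau^{-3})$. For $\cA$ this follows from the oscillation bound below \eqref{DV}.

For $X$, fix $n_j<n\le n_{j+1}$. Condition on everything except the top $i$ lines at the levels strictly between $n_{j-1}$ and $n$. The $\lambda_l$ increase with the level, so on (R1) their total increments over this range are $O(h\tau\sigma)$. The conditional law is uniform on a set defined by inequalities between pairs of coordinates. By Holley's inequality in the form of \cite{Pr}, it decreases stochastically if we delete the lower lines and lower both endpoints of line $l$ by $l\sigma h^{2/5}$, for each $l\le i$.

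After this change, free bridges stay within $\sigma h^{2/5}/3$ of their chords, and hence interlace, with probability $1-O(\tau^{-\infty})$. So with that probability the original $\lambda_i^{(n_j)}$ is at least the value of its chord minus $(i+1)\sigma h^{2/5}$. In scaled variables, by \eqref{mu},
$$
X_i(n_j)\ge\theta X_i(n)+(1-\theta)X_i(n_{j-1})-Ch^{2/5}\log\tau,\qquad\theta=\frac{n_j-n_{j-1}}{n-n_{j-1}}\ge c .
$$
With (R1) this gives $X_i(n)\le x_i+Ch^{2/5}\log\tau<x_i+h^{1/3}/3$. A union bound over $n$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i) Given $X$, sample paths $Y$ independently for each cluster of each regular block, from their conditional law given $S$ in Proposition \ref{cluster}. Let $Z_j$ consist of $\xi_j$ and these paths. Let $Z_j'$ consist of the data $\xi_j$ for $\cA$ and the top $m_j$ lines of $\cA$ on block $j$. In an irregular block no paths are recorded.

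Squared Hellinger distances are subadditive over products, and
$$
\sum_{\tau_j\ge T}(k_j+p)\,\tau_j^{-1.15}=O(T^{-0.1}).
$$
So by \eqref{xi} and Propositions \ref{cluster} and \ref{bridge}, the laws of $(Z_j)_{\tau_j\ge T}$ and $(Z_j')_{\tau_j\ge T}$ differ by $O(T^{-\kappa})$ in total variation, for every $T$. The same propositions show that, with probability $1-O(T^{-\kappa})$, all blocks beyond $T$ are regular and satisfy
$$
|X_i(n)-Y_i(t_n)|\le C\tau_j^{-1}\log\tau_j\qquad(i\le k_j,\ n_j\le n\le n_{j+1}).
$$

We now use Goldstein's theorem \cite{Go}. It states that two random sequences with values in Polish spaces have a coupling in which, simultaneously for all $j_0$, the probability that they differ at some $j\ge j_0$ equals the total variation distance between the laws of their tails from $j_0$. Couple $Z$ and $Z'$ in this way, and then sample $X$ given $Z$ and $\cA$ given $Z'$. Since $\tau_j\asymp n^{1/3}$ and $k_j\ge\log n$ in block $j$, this proves (i).

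(ii) The largest of $\ell$ uniform spacings exceeds $\frac12\ell^{-1}\log\ell$ with probability $1-O(\ell^{-\infty})$. By the first assertion of Proposition \ref{cluster}, this remains true for each line under a cluster law. Each range $[n-n^{2/3},n]$ contains a whole block, and there $k_j\ge\log n$. So by Proposition \ref{bridge}, with probability $1-O(n_0^{-c})$, for all $n_0\le n\le N$ and $i\le\log n$ there are levels $m-1,m$ in this range with
$$
X_i(m)-X_i(m-1)\ge c\,n^{-1/3}\log n .
$$
This is the closed event referred to in Section 2.3. On the other hand $t_m-t_{m-1}\asymp n^{-2/3}$. By \eqref{DV}, with probability $1-O(n_0^{-1})$ all the corresponding increments of $\cA_i$ are $O(n^{-1/3}\sqrt{\log n})$. The triangle inequality gives (ii). Corollary \ref{gue} follows on letting $n_0\to\infty$. \hfill$\square$

\section{Discussion}
Theorem \ref{main}(i) contains, as convergence in law, the soft edge limits of \cite{FN}, both for fixed differences of rank and for differences of order $N^{2/3}$. It also transfers statements about long times. For example, in the coupling of Corollary \ref{gue},
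$$
\max_{n\le N}X_1(n)-\max_{0\le t\le\frac32N^{1/3}}\cA_1(t)\to0\quad\text{almost surely},
$$
and similarly for the minima, since these extremes diverge and so are eventually attained at large times. The laws of fractional logarithm for the GUE minors \cite{PZ,BBBK} are thus equivalent to the corresponding laws for the Airy process \cite{BB}, with $\log t\sim\frac13\log n$. Any limit law for the centred and scaled extremes passes from one process to the other, provided the scale is not smaller than the error of the coupling.

We have not treated the Jacobi weight, for which Lemma \ref{lag} would need a counterpart, and we have not identified the best constants in Theorem \ref{main}. Section 4 depends on the determinantal structure. Whether the same strong approximation holds for Wigner matrices, or for the corners processes with $\beta\ne2$, is left open.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
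\setcounter{equation}{0}
We prove Lemma \ref{lag}. Estimates like (b), with the same half-integer shifts, are known when $M\asymp n$ \cite{EK}; we need them uniformly in $M$. The function $U=(y/\mu)^{1/2}\eta_{n,\ell}$ satisfies $U''=VU$ in the variable $x$, where
$$
V=\frac{\sigma^2}4\Big(\Big(1-\frac\mu y\Big)\Big(1-\frac{\mu_-}y\Big)-\frac1{y^2}\Big)+\frac{\ell\ep\mu}y,\qquad\mu_-=(\sqrt M-\sqrt n)^2 .
$$
The ratios $\sigma/\mu$ and $\sigma/(\mu-\mu_-)$ are $O(t^{-2})$, and $\sigma^3(\mu-\mu_-)=4\mu^2$. So for $x\ge-t$,
\begin{equation}\label{V}
V=x+\ell\ep+O\big(t^{-2}\la x\ra(\la x\ra+|\ell\ep|)\big).
\end{equation}
The differential equation and $\int\eta_{n,\ell}^2=1$ give (a), on the larger range $|x|\le3\log t$. In case (c) we have $V\ge ct^{2\rho}$ on that range, so (c) follows from (a) by the maximum principle. For $\ell>0$ and $x\ge\frac12\log t$ we have $V\ge\frac14\log t$, so $U$ decays there at rate at least $\frac12\sqrt{\log t}$. With (a), this bounds the mean number $\sum_\ell\int_{\log t}^\infty\eta_{n,\ell}^2$ of points above $\log t$ by $O(t^{-\infty})$.

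For (b), replace $(n,M,\ell)$ by $(n-\ell,M-\ell,0)$, which leaves $j$ and $\alpha$ unchanged. This multiplies $\sigma$ and $\ep$ by $1+O(|\ell|/n)$, and decreases $\mu$ by $\ell\ep\sigma(1+O(|\ell|/n))$. So we may take $\ell=0$, $n\in\mathbb Z+\frac12$ and $|x|\le Ct^{2\rho}$. Put $r=\sqrt{n/\mu}\le0.6$ and $q=-z(1+z)$. Then
$$
(-1)^jL_j^{(\alpha)}(y)=\frac1{2\pi i}\oint e^{f(z)-\sigma xz}\,\frac{dz}{\sqrt q},\qquad f=-\mu z+M\log(1+z)-n\log(-z),
$$
where the contour is $|z|=r$, taken clockwise. We have $f'=\mu(z+r)^2/q$, and on the contour ${\rm Re}\,f$ is largest only at $z=-r$. In the variable $z/r$, the function $f/n$ depends, up to an additive constant, only on $r\in[0,0.6]$. So the method of steepest descent applies uniformly in $M$.

Let $x$ be bounded, and put $z=-r+\zeta/\sigma$ and $\tilde\ep=(1-2r)\ep$. Up to terms of order $\ep^2$,
\begin{gather*}
f=f(-r)+\tfrac13\zeta^3+\tfrac14\tilde\ep\zeta^4,\qquad q^{-1/2}=(r-r^2)^{-1/2}(1+\tfrac12\tilde\ep\zeta),\\
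y^{\alpha/2}e^{-y/2+\sigma xr}=\mu^{\alpha/2}e^{-\mu/2}(1-\tfrac14\tilde\ep x^2).
\end{gather*}
The correction of order $\ep$ integrates to zero, because
$$
(\zeta^4+2\zeta-x^2)e^{\zeta^3/3-x\zeta}=\partial_\zeta\big((\zeta^2+x)e^{\zeta^3/3-x\zeta}\big).
$$
By Stirling's formula $(j!/\Gamma(j+\alpha+1))^{1/2}\mu^{\alpha/2}e^{-\mu/2+f(-r)}=1+O(1/n)$, and $\sigma(r-r^2)=1/\ep$. Thus $U/\sqrt\ep=\Ai+O(\ep^2)$ for bounded $x$.

The difference $\Delta=U/\sqrt\ep-\Ai$ satisfies $\Delta''=V\Delta+(V-x)\Ai$. For $x\ge1$ we have $V\ge c$, and $\Delta\to0$ at infinity, so \eqref{V} and the maximum principle give $\Delta=O(t^{-2})$. On the negative axis both Airy functions are bounded, so variation of constants and \eqref{V} give $\Delta=O(t^{-2}\la x\ra^3)$ for $x\ge-Ct^{2\rho}$. The bounds on the derivatives follow from the differential equation. \hfill$\square$

\end{document}
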